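\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Capacity of Diamond Channels with Many Noisy Relays\\ to Within a Polylogarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter with $q$ input letters reaches $N$ relays through arbitrary discrete memoryless channels with independent noises, and each relay has its own finite-rate link to a receiver. The relays know the codebook and their processing is unrestricted. We determine the capacity of every such diamond channel to within a factor $O(\ln^3(Nq))$, uniformly in the channels and the link rates. The characterization is a single-letter linear program. For binary symmetric channels the factor is an absolute constant. The standard bounds can be far from the capacity. For binary inputs, the worst-case ratio of the cut-set bound to the capacity is $\Theta(\sqrt N)$. The combination of decode-and-forward (DAF) and compress-and-forward (CAF), which Kang and Ulukus proved optimal for one noisy and one noiseless relay, can fall below the capacity by a factor of order $\sqrt N$.
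\end{abstract}

\section{Problem Statement and the Result}
In the diamond channel of Schein \cite{Schein}, a transmitter broadcasts to relays, and the relays forward to a receiver. Kang and Ulukus \cite{KU} found the capacity when the second stage consists of two orthogonal links and one of the two relays observes the input without noise. With several noisy relays that know the codebook, the capacity is unknown \cite{SSSK,GLL}. We determine it to within a polylogarithmic factor, for any number of relays with independent noises.

The input alphabet is $\mathcal X=\{0,1,\dots,q-1\}$ with $q\ge2$. Relay $i\in\{1,\dots,N\}$ has a finite output alphabet $\mathcal Y_i$ and a link of rate $R_i\in[0,\infty)$. The broadcast stage is memoryless, with
\begin{equation}
p(y_1,\dots,y_N|x)=\prod_{i=1}^N W_i(y_i|x).
\end{equation}
A code of length $n$ has codewords $x^n(1),\dots,x^n(M)$, a function $g_i:\mathcal Y_i^n\to\{1,\dots,|g_i|\}$ at each relay, and a decoder that sees $g_1(Y_1^n),\dots,g_N(Y_N^n)$. A rate $R$ is achievable if, for each $\epsilon>0$ and all large $n$, some code has average error probability at most $\epsilon$ and
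\begin{equation}
\tfrac1n\ln M\ge R-\epsilon,\qquad \tfrac1n\ln|g_i|\le R_i+\epsilon\quad\text{for all }i.
\end{equation}
The capacity $C$ is the supremum of the achievable rates. All information is measured in nats.

For two distributions $p,p'$ on a finite set, let
\begin{equation}\label{defT}
\bar p=\frac{p+p'}2,\qquad \Lambda=\frac{p'-p}{p'+p},\qquad t(y)=\bar p(y)\Lambda(y)^2,\qquad T=\sum_y t(y),
\end{equation}
with $\Lambda=0$ where $\bar p=0$. We call $\Lambda$ the \emph{contrast} and $T\in[0,1]$ the \emph{discrimination}; it is Le Cam's divergence. Write $\Lambda_{ix},t_{ix},T_{ix}$ for these quantities when $p=W_i(\cdot|0)$ and $p'=W_i(\cdot|x)$. For $0<\delta\le1$, define the \emph{efficiency}
\begin{equation}\label{eff}
\eta_{ix}(y)=\max\Big\{\Lambda_{ix}(y)^2,\ \min\{1,T_{ix}/\delta\}\Big\}.
\end{equation}
Let $\Psi(\delta)$ be the maximum of $\sum_{i,x,y}f_{ixy}$ subject to
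\begin{align}
0\le f_{ixy}&\le\lambda_x\,t_{ix}(y)&&\text{for all }i,x,y,\label{lp1}\\
\sum_{x,y}\frac{f_{ixy}}{\eta_{ix}(y)}&\le R_i&&\text{for all }i.\label{lp2}
\end{align}
The variables of this linear program are a probability vector $\lambda$ on $\mathcal X$ and the numbers $f_{ixy}$, one for each triple with $t_{ix}(y)>0$. The function $\Psi$ is nonincreasing. Put
\begin{equation}
\Gamma=\sup\{\delta\in(0,1]:\Psi(\delta)\ge\delta\},\qquad\sup\emptyset=0.
\end{equation}

To interpret the program, suppose that the transmitter signals with the letters $0$ and $x$ for a fraction $\lambda_x$ of the time, and repeats each symbol $1/\delta$ times. Then $f_{ixy}$ is the information that relay $i$ passes on from its output $y$, and $\eta_{ix}(y)$ is the information delivered per nat spent on the link. The first term of (\ref{eff}) comes from reporting individual outputs, and the second from pooling the repetitions.

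\begin{Theo}\label{main}
There is an absolute constant $K$ such that, for all $N$, $q$, $W_1,\dots,W_N$ and $R_1,\dots,R_N$,
\begin{equation}
\frac{\Gamma}{K\ln(2N)}\ \le\ C\ \le\ K\,\Gamma\,\ln^2(Nq).
\end{equation}
\end{Theo}

For binary symmetric channels the logarithms are not needed.

\begin{Theo}\label{bsc}
Let $W_i$ be binary symmetric with crossover probability $p_i$, and let $P_i=(1-2p_i)^2$. Then
\begin{equation}
\Psi(\delta)=\sum_{i=1}^N\min\Big\{P_i,\ R_i,\ \frac{P_iR_i}{\delta}\Big\}
\qquad\text{and}\qquad \frac{\Gamma}{8640}\le C\le17\,\Gamma.
\end{equation}
In particular, if $P_i=P$ and $R_i=R_0$ for all $i$, then $\Gamma=\min\{1,NP,NR_0,\sqrt{NPR_0}\}$.
\end{Theo}

The formula for $\Psi$ holds because $\Lambda_{i1}^2=T_{i1}=P_i$, so that $\eta_{i1}=\min\{1,P_i/\delta\}$. The lower bounds on $C$ are proved in Section \ref{sec:ach} and the upper bounds in Section \ref{sec:con}. Section \ref{sec:rem} derives the consequences for the cut-set bound and for DAF and CAF, and discusses earlier work.

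\section{The Achievability}\label{sec:ach}
We begin with a single uniform bit $B$. For an observation $V$, let $T(V)$ be the discrimination between its distributions given $B=0$ and given $B=1$.

\begin{Lem}\label{basic}
We have $I(B;V)\ge T(V)/2$. If $V_1,\dots,V_m$ are independent given $B$, then
\[
T(V_1,\dots,V_m)\ge\tfrac13\min\Big\{1,\sum_lT(V_l)\Big\}.
\]
\end{Lem}
\begin{proof}
The first claim follows from $(1+\Lambda)\ln(1+\Lambda)+(1-\Lambda)\ln(1-\Lambda)\ge\Lambda^2$. The Bhattacharyya coefficient $\sum\sqrt{pp'}=\sum\bar p\sqrt{1-\Lambda^2}$ lies in $[1-T,1-T/2]$ and is multiplicative over independent observations. Hence $T(V_1,\dots,V_m)\ge1-\exp(-\frac12\sum_lT(V_l))$, which gives the second claim.
\end{proof}

Now let a relay observe $k$ independent samples, drawn from $p$ if $B=0$ and from $p'$ if $B=1$. In the notation of (\ref{defT}), let $T_\gamma=\sum_{y:|\Lambda(y)|>\gamma}t(y)$.

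\begin{Lem}\label{quant}
Let $\gamma>0$ and $r=kT_\gamma/\gamma^2>0$. Some function $V$ of the $k$ samples satisfies
\[
T(V)\ge\tfrac1{12}\min\{1,kT_\gamma\},\qquad H(V)\le r\big(5+\ln^+(1/r)\big).
\]
\end{Lem}
\begin{proof}
For $l\ge1$, form the two cells $\{y:2^{l-1}\gamma<\pm\Lambda(y)\le2^l\gamma\}$, and merge the remaining outputs into a null cell. The contrast of a cell is the $\bar p$-average of $\Lambda$ over it. For a non-null cell, its magnitude is at least $|\Lambda(y)|/2$ for every member $y$. So one quantized sample has discrimination at least $T_\gamma/4$. Let $V$ list the number of samples in each non-null cell. This is a sufficient statistic for the quantized samples, and Lemma \ref{basic} gives the bound on $T(V)$.

The mean counts $m_{\pm,l}$ satisfy $\sum m_{\pm,l}4^{l-1}\le r$. Let $r'=\min\{r,1\}$ and $z_l=r'2^{-l}\le1/2$. Bounding $H(V)$ by the cross entropy with independent geometric distributions of ratios $z_l$ gives
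\[
H(V)\le\sum_{\pm,l}\Big(m_{\pm,l}\ln\frac1{z_l}+\ln\frac1{1-z_l}\Big)\le r\ln\frac1{r'}+r\ln2+4r',
\]
where we used $l\le4^{l-1}$ and $-\ln(1-z_l)\le2z_l$.
\end{proof}

A \emph{rule} consists of a function $V$ of the $k$ samples and a probability $a$. The relay is active with probability $a$, independently of everything else, and the receiver knows whether it is active. An active relay records $V$, and an inactive one records a blank. The \emph{cost} of the rule is $aH(V)$. Its \emph{value} is $aT(V)$, which is the discrimination of the record.

\begin{Lem}\label{rules}
For each budget $b\ge0$, there are rules of cost at most $b$ whose values are at least
\begin{align}
&\tfrac1{720}\min\{1,kT\}\min\{1,b\},\label{pool}\\
&\tfrac1{12}\min\Big\{kT_\gamma,\ \frac{b\gamma^2}{5+\ln(1/(kT_\gamma))}\Big\}
\qquad\text{if }0<\gamma\le1\text{ and }0<kT_\gamma\le1.\label{report}
\end{align}
\end{Lem}
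\begin{proof}
For (\ref{pool}), assume $T>0$ and regard the $k$ samples as one sample. Its discrimination is $T'\ge\frac13\min\{1,kT\}$. Apply Lemma \ref{quant} to this one sample with $\gamma^2=T'/2$. Then $T'_\gamma\ge T'/2$ and $1\le r\le2$, so $T(V)\ge T'/24$ and $H(V)\le10$. Take $a=\min\{1,b/10\}$.

For (\ref{report}), apply Lemma \ref{quant} directly, note that $1/r\le1/(kT_\gamma)$, and take the largest $a$ that the budget allows.
\end{proof}

\emph{Choice of the rules}: Fix $\delta\in(0,1]$ with $\Psi(\delta)\ge\delta$. Take a feasible point $(\lambda,f)$ and scale $f$ down so that $\sum f_{ixy}=\delta$. Let $k=\lceil1/\delta\rceil\le2/\delta$, and define
\[
f_{ix}=\sum_yf_{ixy},\qquad c_{ix}=\sum_y\frac{f_{ixy}}{\eta_{ix}(y)},\qquad
\lambda'_x=\frac12\Big(\lambda_x+\frac1\delta\sum_if_{ix}\Big).
\]
Then $\lambda'$ is a probability vector. For $\lambda'_x>0$, put
\[
b_{ix}=\frac{kc_{ix}}{\lambda'_x},\qquad u_{ix}=\frac{f_{ix}}{2\delta\lambda'_x}.
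\]
These numbers satisfy
\begin{equation}\label{sums}
\sum_x\lambda'_xb_{ix}\le kR_i,\qquad\sum_iu_{ix}\le1,\qquad\sum_x\lambda'_x\sum_iu_{ix}=\frac12.
\end{equation}
We claim that if $u_{ix}\ge1/(4N)$, then the pair $W_i(\cdot|0),W_i(\cdot|x)$ has a rule with
\begin{equation}\label{claim}
\text{cost}\le b_{ix},\qquad\text{value}\ge\frac{u_{ix}}{2100\ln(2N)}.
\end{equation}

Drop the indices $i,x$ and set $\gamma^2=f/(2c)$. Since $\eta\le1$, we have $\gamma^2\le1/2$. The outputs with $\eta(y)\le\gamma^2$ contribute at most $\gamma^2c=f/2$ to $f$. From (\ref{lp1}), $\lambda\le2\lambda'$ and $k\ge1/\delta$, we obtain
\begin{equation}\label{two}
k\sum_{y:\eta(y)>\gamma^2}t(y)\ge\frac u2,\qquad b\gamma^2\ge u.
\end{equation}
If $T/\delta>\gamma^2$, then $\min\{1,kT\}\ge\max\{\gamma^2,u/2\}$, and so (\ref{pool}) is at least $u/1440$. If $T/\delta\le\gamma^2$, then the sum in (\ref{two}) equals $T_\gamma$, and $1/(8N)\le kT_\gamma\le2T/\delta\le1$. So (\ref{report}) is at least $u/(12(5+\ln(8N)))$. Both cases give (\ref{claim}). When $u_{ix}<1/(4N)$, we use the rule that is never active.

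\emph{Random codebook generation}: Divide time into blocks of length $k$. Independently for each block, draw a state $Q$ consisting of a letter $x\sim\lambda'$ and the activity indicators of the $N$ rules chosen for $x$. The states are part of the code and are known at all terminals. For each message, draw one independent uniform bit per block.

\emph{Encoding at the transmitter}: In a block with letter $x$, the bit $0$ is sent as $k$ copies of $0$, and the bit $1$ as $k$ copies of $x$.

\emph{Processing at the relays}: Relay $i$ applies its rule in each block and obtains a record $\hat Y_i$. Over the random code, the tuples $(Q,B,\hat Y_1,\dots,\hat Y_N)$ are i.i.d.\ across blocks, and $H(\hat Y_i|Q)\le kR_i$ by (\ref{sums}). The relay sends the index of its sequence of records in the conditionally typical set given the states. This needs a rate of at most $R_i+\epsilon$.

\emph{Decoding and probability of error}: The receiver recovers the records with probability tending to one, and then decodes by joint typicality. By the random coding theorem for the memoryless channel $B\to(Q,\hat Y_1,\dots,\hat Y_N)$, the average error probability vanishes at every rate below $\frac1kI(B;\hat Y_1,\dots,\hat Y_N|Q)$. Some realization of the states and the codebook does as well. Lemma \ref{basic}, (\ref{sums}) and (\ref{claim}) now give
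\[
C\ge\frac\delta2\cdot\frac16\cdot\frac1{2100\ln(2N)}\sum_x\lambda'_x\Big(\sum_iu_{ix}-\frac14\Big)
=\frac{\delta}{100800\ln(2N)}.
\]
This proves the lower bound of Theorem \ref{main}.

\emph{Binary inputs}: Let $q=2$ and $T_i=T_{i1}$. Use the same code with $x=1$ in every block, and give relay $i$ the rule (\ref{pool}) with $b=kR_i$. Its value is at least $\frac1{720}\min\{1,T_i/\delta,R_i/\delta,T_iR_i/\delta^2\}$. Therefore, for $0<\delta\le1$,
\begin{equation}\label{binary}
\sum_i\min\{T_i,R_i,T_iR_i/\delta\}\ge\delta\quad\Longrightarrow\quad
C\ge\frac\delta2\cdot\frac16\cdot\frac1{720}=\frac\delta{8640}.
\end{equation}
This proves the lower bound of Theorem \ref{bsc}.

\section{The Converse}\label{sec:con}
In this section, $X=(X_1,\dots,X_n)$ is the transmitted codeword, $V_i=g_i(Y_i^n)$, and $j$ is the time index. Let $O$ be any side information that is independent of the relay observations given $X$. The $V_i$ are independent given $X$, so Fano's inequality yields
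\begin{equation}\label{fano}
(1-\epsilon)\ln M-\ln2\le I(X;V_1,\dots,V_N)\le I(X;O)+\sum_{i=1}^NI(X;V_i|O).
\end{equation}

We first show that a relay message says little about $X$ once the receiver has an independent, amplified version of that relay's observation. For binary symmetric channels, one amplified observation serves all the relays. In general each relay needs its own, and revealing all $N$ of them in (\ref{fano}) would cost too much. The main step, Lemma \ref{transfer}, replaces all of them by a single sparse random sample of the codeword.

A \emph{sign} is a random variable with values $\pm1$. By Pinsker's inequality and the $\chi^2$ bound, the divergence $D$ of a sign of mean $m$ from a sign of mean $m'$ satisfies
\begin{equation}\label{signs}
\frac{(m-m')^2}2\le D\le\frac{(m-m')^2}{1-m'^2}.
\end{equation}

\emph{Amplified observations}: The next lemma is a form of reverse hypercontractivity \cite{Borell,MOS}. Its Gaussian counterpart is due to Liu and \"Ozg\"ur \cite{LO}.

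\begin{Lem}\label{rh}
Let $0<\rho\le1/5$. Given $X$, let $J_1,\dots,J_n,Z_1,\dots,Z_n$ and $E$ be independent, where $J_j$ is a sign of mean $m_j(X)$ and $Z_j$ is a sign of mean $\rho\,m_j(X)$. If $V$ is a function of $(Z^n,E)$, then
\[
I(X;V|J^n,E)\le72\rho^2H(V).
\]
\end{Lem}
\begin{proof}
Consider first one sign $J$ of mean $m$. Let $Q(z|J)=(1+z\rho J)/2$ and $P(z)=\E Q(z|J)\in[\frac25,\frac35]$. We show that for every distribution $\tilde P$ on $\{\pm1\}$ there is a kernel $\tilde Q$ with
\begin{equation}\label{one}
\E\,\tilde Q(\cdot|J)=\tilde P,\qquad
\E\,D\big(\tilde Q(\cdot|J)\|Q(\cdot|J)\big)\le(1+72\rho^2)D(\tilde P\|P).
\end{equation}
Write $Q(z|J)=P(z)(1+\kappa_z)$, where $\kappa_z=z\rho(J-m)/(1+z\rho m)$. Then
\[
|\kappa_z|\le\tfrac12,\qquad\E\kappa_z=0,\qquad\E\kappa_z^2\le2\rho^2,\qquad\sum_zP(z)\kappa_z=0.
\]
Let $\ell=\tilde P/P$ take the values $\ell_0\le1\le\ell_1$, and set $\tilde Q(z|J)=P(z)(\ell(z)+\ell_0\kappa_z)$. This is a kernel with average $\tilde P$. Its divergence from $Q$ is $\sum_zP(z)\phi_z(\kappa_z)$, where
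\[
\phi_z(\kappa)=(\ell(z)+\ell_0\kappa)\ln\frac{\ell(z)+\ell_0\kappa}{1+\kappa}.
\]
If $\ell(z)=\ell_0$, then $\phi_z$ is affine. If $\ell(z)=\ell_1$ and $|\kappa|\le1/2$, then
\[
\phi_z''(\kappa)=\frac{(\ell_1-\ell_0)^2}{(\ell_1+\ell_0\kappa)(1+\kappa)^2}\le8(\ell_1-\ell_0)^2.
\]
By Taylor's theorem, the expected divergence is at most $D(\tilde P\|P)+8\rho^2(\ell_1-\ell_0)^2$. The total variation distance between $\tilde P$ and $P$ is $P(1)P(-1)(\ell_1-\ell_0)\ge\frac6{25}(\ell_1-\ell_0)$. Pinsker's inequality then gives $(\ell_1-\ell_0)^2\le9D(\tilde P\|P)$, which proves (\ref{one}).

Now fix the value of $X$. Let $P^n$ be the conditional distribution of $Z^n$, and let $Q^n$ be the product of the kernels $Q$. Let $\tilde P^n$ be $P^n$ conditioned on a nonempty set $\mathcal A$. Generate $\tilde Z_1,\tilde Z_2,\dots$ in order, drawing $\tilde Z_j$ from the kernel that (\ref{one}) provides for $J_j$ and $\tilde P^n(\cdot|\tilde Z^{j-1})$. Since $J_j$ is independent of $\tilde Z^{j-1}$, the sequence $\tilde Z^n$ has distribution $\tilde P^n$, and so it lies in $\mathcal A$. Data processing and the chain rule give
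\[
\E\ln\frac1{Q^n(\mathcal A|J^n)}\le\E\,D\big(P_{\tilde Z^n|J^n}\|Q^n(\cdot|J^n)\big)
\le(1+72\rho^2)D(\tilde P^n\|P^n)=(1+72\rho^2)\ln\frac1{P^n(\mathcal A)}.
\]
Apply this to the set $\mathcal A_{v,e}$ of those $z^n$ that produce $V=v$ when $E=e$. Given $X$, the pair $(V,E)$ is independent of $J^n$. Averaging therefore gives
\[
H(V|J^n,E)\le\E\ln\frac1{Q^n(\mathcal A_{V,E}|J^n)}\le(1+72\rho^2)H(V|X,E).
\]
Subtracting $H(V|X,J^n,E)=H(V|X,E)$ completes the proof.
\end{proof}

\emph{The upper bound of Theorem \ref{bsc}}: A binary-input channel has capacity at most its discrimination $T$, because both rows have $\chi^2$-divergence $T$ from $\bar p$. Let $\delta>\Gamma$. If $9\delta>1$, then $C\le\ln2<9\delta$. Otherwise, take $O=J^n$ in (\ref{fano}), where $J_j$ is a sign of mean $3\sqrt\delta\,(-1)^{X_j}$. Then $I(X;J^n)\le9\delta n$, and
\[
I(X;V_i|J^n)\le\min\Big\{nP_i,\ H(V_i),\ \frac{8P_i}\delta H(V_i)\Big\}.
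\]
The last bound is Lemma \ref{rh} with $\rho^2=P_i/(9\delta)$, and it is trivial if $\rho=0$ or $\rho>1/5$. Hence $C\le9\delta+8\Psi(\delta)<17\delta$. Letting $\delta\downarrow\Gamma$ completes the proof of Theorem \ref{bsc}.

\emph{A sampling inequality}: Call $h_1,\dots,h_n$ a \emph{$(\sigma,\pi)$-family} if they are independent random functions $\mathcal X\to[-\frac12,\frac12]$, each with finitely many possible realizations, such that
\[
\E\,h_j(x)^2\le\sigma\ \text{ for all }j,x,\qquad\Pr(h_j\not\equiv0)\le\pi\ \text{ for all }j.
\]
For distributions $\mu,\nu$ on $\mathcal X^n$ with marginals $\mu_j,\nu_j$, let $\Delta_j(h)=|\sum_x(\nu_j(x)-\mu_j(x))h(x)|$. If $\nu$ is independent of $h_j$, the Cauchy--Schwarz and Pinsker inequalities give
\begin{equation}\label{fresh}
\E\,\Delta_j(h_j)^2\le\sigma\,\E\|\nu_j-\mu_j\|_1^2\le2\sigma\,\E D(\nu_j\|\mu_j).
\end{equation}
The next lemma allows $\nu$ to be chosen after the functions have been seen.

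\begin{Lem}\label{sampling}
Let $\mu$ be any fixed distribution on $\mathcal X^n$, and let $h_1,\dots,h_n$ be a $(\sigma,\pi)$-family. Let $\nu$ be a random distribution on $\mathcal X^n$ that may depend on the family in any way. For $0<\zeta\le1/2$,
\[
\E\sum_j\Delta_j(h_j)^2\le54\sigma\,\E\sum_jD(\nu_j\|\mu_j)+9\ln^2(1/\zeta)\,\E D(\nu\|\mu)+17\zeta\pi n.
\]
\end{Lem}
\begin{proof}
We may assume that $D(\nu\|\mu)$ is finite. Let $(\tilde h_j)$ be a copy of the family that is independent of $(h_j)$ and $\nu$. A \emph{move} is a function $x^n\mapsto\pm h(x_j)$, where $h\in\{h_j,\tilde h_j\}$ and $h\not\equiv0$. The number $m$ of moves satisfies $\E m\le4\pi n$.

Fix a level $v>0$. For a finite multiset $w$ of moves, define the distribution
\[
\mu^w(x^n)\ \propto\ \mu(x^n)\exp\Big(4v\sum_{\psi\in w}\psi(x^n)\Big).
\]
Suppose that a move $\psi$ has $\E_\nu\psi-\E_{\mu^w}\psi>v$. By Hoeffding's lemma, adding $\psi$ to $w$ changes $D(\nu\|\mu^w)$ by
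\[
-4v\,\E_\nu\psi+\ln\E_{\mu^w}e^{4v\psi}\le-4v^2+\frac{(4v)^2}8=-2v^2.
\]
Start from the empty multiset and add such moves for as long as possible. We reach a multiset $w^*$ with
\begin{equation}\label{descent}
|w^*|\le\frac{D(\nu\|\mu)}{2v^2},\qquad|\E_\nu\psi-\E_{\mu^{w^*}}\psi|\le v\ \text{ for every move }\psi.
\end{equation}

Let $\chi^w_j(h)$ be the indicator that the means of $h(X_j)$ under $\mu^w$ and $\mu$ differ by more than $2v$. Put
\[
\Xi_w=\sum_j\big(\chi^w_j(h_j)-3\chi^w_j(\tilde h_j)\big).
\]
By (\ref{descent}) and the triangle inequality,
\begin{equation}\label{count}
\#\{j:\Delta_j(h_j)>3v\}-3\,\#\{j:\Delta_j(\tilde h_j)>v\}\le\Xi_{w^*}.
\end{equation}
Condition on the unordered pairs $\{h_j,\tilde h_j\}$. This fixes the moves and all the $\mu^w$, while the orders within the pairs remain independent and uniform. For a fixed $w$, each term of $\Xi_w$ is either a nonpositive constant or equally likely to be $1$ and $-3$. Since $e^{1/2}+e^{-3/2}<2$, the conditional mean of $e^{\Xi_w/2}$ is at most one. So the conditional mean of
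\[
\Sigma=\sum_w\zeta^{|w|}e^{\Xi_w/2}
\]
is at most $(1-\zeta)^{-m}\le e^{2\zeta m}$. Jensen's inequality gives $\E\ln\Sigma\le8\zeta\pi n$. Also $\Xi_{w^*}\le2|w^*|\ln(1/\zeta)+2\ln\Sigma$. Together with (\ref{descent}) and (\ref{count}), this gives
\begin{equation}\label{level}
\E\,\#\{j:\Delta_j(h_j)>3v\}\le3\,\E\,\#\{j:\Delta_j(\tilde h_j)>v\}
+\frac{\ln(1/\zeta)}{v^2}\E D(\nu\|\mu)+16\zeta\pi n.
\end{equation}

For $0\le\Delta\le1$, we have $\Delta^2=\int_0^{1/3}18v\,\mathbf 1\{\Delta>3v\}\,dv$. In the range $v<\sqrt\zeta/3$, bound the left side of (\ref{level}) by $\pi n$; this range contributes at most $\zeta\pi n$. Use (\ref{level}) in the rest of the range. The result is
\[
\E\sum_j\Delta_j(h_j)^2\le27\,\E\sum_j\Delta_j(\tilde h_j)^2+9\ln^2(1/\zeta)\,\E D(\nu\|\mu)+17\zeta\pi n.
\]
Finally, apply (\ref{fresh}) to $\tilde h_j$.
\end{proof}

\emph{Exchanging side information}: Let $\Omega$ be a finite random variable that is independent of $X$ and determines a $(\sigma,\pi)$-family. Let $V$ be any finite random variable jointly distributed with $(X,\Omega)$. Given $(X,\Omega,V)$, let $G_1,\dots,G_n$ be independent signs of means $h_j(X_j)$.

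Let $S_\tau$ and $A_s$ be random subsets of $\{1,\dots,n\}$ that contain each index with probability $\tau$ and $s$, respectively. All these choices are independent of each other and of everything else. When we condition on $X_S=(X_j)_{j\in S}$ or $G_A=(G_j)_{j\in A}$ for a random set, the set itself is included. Define
\[
F(\tau,s)=I(X;V\,|\,\Omega,X_{S_\tau},G_{A_s}).
\]

\begin{Lem}\label{transfer}
Let $0<\zeta\le1/2$ and $L=24\ln^2(1/\zeta)$, and suppose that $144\sigma<L$. Then
\[
F(144\sigma/L,\,0)\le e\,F(0,\,1/L)+11\zeta\pi n.
\]
\end{Lem}
\begin{proof}
Fix sets $S$ and $A$. Let $\mu$ be the conditional distribution of $X$ given $\mathcal C=(X_S,h_A,G_A)$. Because $\Omega$ is independent of $X$, this is also the distribution of $X$ given $(\Omega,X_S,G_A)$. Let $\nu$ be the distribution of $X$ given $(\Omega,X_S,G_A,V)$. Then
\[
I(X;V|\Omega,X_S,G_A)=\E D(\nu\|\mu).
\]
Adding $j$ to $S$ lowers this quantity by $I(X_j;V|\Omega,X_S,G_A)=\E D(\nu_j\|\mu_j)$, which is zero if $j\in S$. Adding $j\notin A$ to $A$ lowers it by $I(G_j;V|\Omega,X_S,G_A)$, which is at most $\frac43\E\Delta_j(h_j)^2$ by (\ref{signs}).

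Now average over $S=S_\tau$ and $A=A_s$. The function $F$ is a polynomial in $(\tau,s)$. For $\tau<1$ and $s\le1/2$, differentiation gives
\begin{align}
-\partial_\tau F&=\frac1{1-\tau}\,\E\sum_jD(\nu_j\|\mu_j),\label{dtau}\\
-\partial_sF&\le\frac1{1-s}\cdot\frac43\,\E\sum_{j\notin A}\Delta_j(h_j)^2
\le\frac83\,\E\sum_{j\notin A}\Delta_j(h_j)^2.\label{ds}
\end{align}
For fixed $S$ and $A$, the functions $h_j$ with $j\notin A$ are independent of $\mathcal C$. We can therefore apply Lemma \ref{sampling} conditionally on $(S,A,\mathcal C)$, with $h_j$ replaced by zero for $j\in A$. With (\ref{dtau}) and (\ref{ds}), this yields
\[
-\partial_sF\le-144\sigma\,\partial_\tau F+LF+46\zeta\pi n.
\]
Note that $L>11.5$. For $0\le s\le1/L$, let $\varphi(s)=F(144\sigma(1/L-s),s)$. The last inequality says that $\varphi'\ge-L\varphi-46\zeta\pi n$. Thus $e^{Ls}(\varphi(s)+46\zeta\pi n/L)$ is nondecreasing. Compare $s=0$ with $s=1/L$, and use $46e/L<11$.
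\end{proof}

\emph{Splitting a relay channel}: Fix one relay and drop its index. Fix $\delta\in(0,1]$ and a threshold $\theta>0$. Call an output $y$ \emph{strong} for $x$ if $\eta_x(y)>\theta$, and \emph{weak} for $x$ otherwise. Let
\begin{equation}\label{Phi}
\Phi(x)=\sum_{y\text{ strong for }x}t_x(y).
\end{equation}

\begin{Lem}\label{split}
If $\theta<1/81$, then one use of $W$ can be realized as follows. A finite random variable $\omega$ is drawn independently of the input. Given $\omega$ and the input $x$, a sign $Z$ of mean $a_x(\omega)$ and a finite random variable $E$ are drawn independently. The output is a function of $(\omega,Z,E)$. Moreover, there are distributions $Q_\omega$ such that, for every $x$,
\begin{align}
|a_x(\omega)|\le9\sqrt\theta,\qquad\E\,a_x(\omega)^2&\le36\theta\delta,\label{weak}\\
\E\,D(P_{E|x,\omega}\|Q_\omega)&\le350\ln(2q)\,\Phi(x)+\frac{324}q\sum_{x'}\Phi(x').\label{strong}
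\end{align}
\end{Lem}
\begin{proof}
Write $p_x=W(\cdot|x)$, and let $\mathcal M_x=\{y:|\Lambda_x(y)|\le1/9\}$. Every output outside $\mathcal M_x$ is strong for $x$, so
\begin{equation}\label{sharp}
p_0(\mathcal M_x^c)+p_x(\mathcal M_x^c)\le162\,\Phi(x).
\end{equation}
Let $u_x=2\Lambda_x/(1-\Lambda_x)$ on $\mathcal M_x$, and $u_x=0$ elsewhere. On $\mathcal M_x$ we have
\[
p_x=p_0(1+u_x),\qquad|u_x|\le\tfrac94|\Lambda_x|\le\tfrac14,\qquad p_0u_x^2\le\tfrac92t_x,\qquad p_0\le2p_x.
\]
Write $u_x=u'_x+u''_x$, where $u'_x$ is supported on the weak outputs and $u''_x$ on the strong ones. Draw $y_1,y_2$ independently from $p_0$, and set
\[
a_x=2\big(u'_x(y_1)-u'_x(y_2)\big),\qquad b_x=2\big(u''_x(y_1)-u''_x(y_2)\big).
\]
A weak output has $\Lambda_x^2\le\theta$, and if one exists then $T_x\le\theta\delta$. Since $\E a_x^2\le8\sum_yp_0(y)u'_x(y)^2$, we obtain (\ref{weak}). In the same way, $|b_x|\le1$ and $\E b_x^2\le36\Phi(x)$.

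Let $\beta_x=\min\{1,2p_x(\mathcal M_x^c)\}$. Put $r_x=\beta_x$ if both $y_1$ and $y_2$ lie in $\mathcal M_x$, and $r_x=1$ otherwise. By (\ref{sharp}), $\E r_x\le324\Phi(x)$. The variable $E$ has two conditionally independent parts. One is a sign $Z'$ of mean $b_x$. The other is a flag that equals $x$ with probability $r_x$ and is blank otherwise.

If the flag is blank, a fair coin selects $Z$ or $Z'$. The output is $y_1$ if the selected sign is $+1$, and $y_2$ if it is $-1$. The selected sign has mean $u_x(y_1)-u_x(y_2)$. So the probability of a blank flag together with the output $y$ is zero for $y\notin\mathcal M_x$, and for $y\in\mathcal M_x$ it is
\begin{align*}
&(1-\beta_x)\,p_0(y)\sum_{y'\in\mathcal M_x}p_0(y')\big(1+u_x(y)-u_x(y')\big)\\
&\qquad=(1-\beta_x)\Big[p_x(y)p_0(\mathcal M_x)+p_0(y)\big(p_0(\mathcal M_x)-p_x(\mathcal M_x)\big)\Big]\\
&\qquad\le(1-\beta_x)\,p_x(y)\big(1+2p_x(\mathcal M_x^c)\big)\ \le\ p_x(y).
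\end{align*}
The deficit relative to $p_x$ is thus a nonnegative measure, of total mass $\E r_x$. If the flag shows $x$, the output is a sample from the normalized deficit. The output then has distribution $p_x$. Let $\omega$ consist of $y_1$, $y_2$, the coin, and one independent sample from each nonzero deficit.

Under $Q_\omega$, let the sign be fair, and let the flag independently show each letter $x'$ with probability $r_{x'}/(2q)$. The flag is then blank with probability at least $1/2$, so
\[
D(P_{E|x,\omega}\|Q_\omega)\le b_x^2+r_x\ln(2q)+\frac1q\sum_{x'}r_{x'}.
\]
Taking expectations and using $36\le26\ln(2q)$ gives (\ref{strong}).
\end{proof}

\emph{The bound for one relay}: From now on, let
\[
0<\delta\le\tfrac12,\qquad\zeta=\frac1{Nq},\qquad L=24\ln^2(Nq),\qquad\tau=\frac{16\delta}L<1.
\]

\begin{Lem}\label{relay}
Let $K_1=2\cdot10^5$. For every $\theta>0$, every distribution of $X$, and every relay message $V=g(Y^n)$,
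\[
I(X;V|X_{S_\tau})\le K_1\Big[L\theta H(V)+\ln(2q)\sum_j\E\Phi(X_j)+\frac nq\sum_x\Phi(x)+\frac{n\delta}N\Big].
\]
\end{Lem}
\begin{proof}
Let $\rho=\sqrt{891L\theta}$. If $\rho>1/5$, the claim follows from $H(V)\le25\rho^2H(V)$. So assume $\rho\le1/5$, which implies $\theta<1/81$. Realize the $n$ channel uses independently by Lemma \ref{split}. Then $V$ is a function of $(\omega^n,Z^n,E^n)$, and the joint distribution of $(X,V)$ is unchanged.

Let $\hat a_j=\max_x|a_x(\omega_j)|$. With fresh randomness, draw $\xi_j\in\{0,1\}$ so that $\Pr(\xi_j=1|\omega_j)=\hat a_j^2/(81\theta)$. Put
\[
h_j(x)=\xi_j\,\frac{a_x(\omega_j)}{2\hat a_j},
\]
with $h_j\equiv0$ if $\hat a_j=0$. By (\ref{weak}),
\[
\E h_j(x)^2=\frac{\E a_x(\omega_j)^2}{324\theta}\le\frac\delta9,\qquad
\Pr(h_j\not\equiv0)\le\frac{\sum_x\E a_x(\omega_j)^2}{81\theta}\le\frac{q\delta}2.
\]
So $\Omega=(\omega^n,\xi^n)$ determines a $(\delta/9,\,q\delta/2)$-family. Again with fresh randomness, let $J_j$ be a sign of mean $a_{X_j}(\omega_j)/\rho$. This mean has magnitude at most $1/\sqrt{11L}\le1/2$. We have
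\begin{align*}
I(X;V|X_{S_\tau})
&\overset{1}{\le}F(\tau,0)\\
&\overset{2}{\le}e\,F(0,1/L)+6n\delta/N\\
&\overset{3}{\le}e\,I(X;V|J^n,\omega^n)+6n\delta/N\\
&\overset{4}{\le}e\,I(X;E^n|\omega^n)+e\,I(X;V|J^n,E^n,\omega^n)+6n\delta/N\\
&\overset{5}{\le}e\sum_j\E D(P_{E|X_j,\omega_j}\|Q_{\omega_j})+72e\rho^2H(V)+6n\delta/N,
\end{align*}
for the following reasons.
\begin{enumerate}
\item $\Omega$ is independent of $(X,S_\tau)$.
\item This is Lemma \ref{transfer}.
\item Fix $\omega^n$. Let $O_j$ consist of $\xi_j$, the indicator of $j\in A_{1/L}$, and $G_j$ when $j\in A_{1/L}$. Take two distributions of $X_j$ under which the means of $a_{X_j}(\omega_j)$ differ by $d\ne0$. By (\ref{signs}), the divergence between the resulting distributions of $O_j$ is at least
\[
\frac1L\cdot\frac{\hat a_j^2}{81\theta}\cdot\frac12\Big(\frac d{2\hat a_j}\Big)^2=\frac{d^2}{648L\theta}.
\]
For $J_j$ the divergence is at most $4d^2/(3\rho^2)$, which is smaller. If $d=0$, both divergences vanish. Thus $X_j\to O_j$ is less noisy than $X_j\to J_j$. It follows that
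\[
I(V;O_j|J^{j-1},O_{j+1}^n,\omega^n)\ge I(V;J_j|J^{j-1},O_{j+1}^n,\omega^n).
\]
Replacing one coordinate at a time gives $I(V;O^n|\omega^n)\ge I(V;J^n|\omega^n)$. Subtracting both sides from $I(V;X|\omega^n)$ gives $F(0,1/L)\le I(X;V|J^n,\omega^n)$.
\item We use the chain rule and the independence of $E^n$ and $J^n$ given $(X,\omega^n)$.
\item The first term is bounded by the divergence from $\prod_jQ_{\omega_j}$. The second is bounded by Lemma \ref{rh}, applied for each value of $\omega^n$.
\end{enumerate}
The lemma follows from (\ref{strong}) and $72\cdot891\,e<K_1$.
\end{proof}

\emph{The upper bound of Theorem \ref{main}}: If $\Gamma\ge1/2$, it suffices to note that $C\le\ln q$. Otherwise take $\Gamma<\delta\le1/2$, so that $\Psi(\delta)<\delta$. Linear programming duality, with multipliers $\alpha_i$ for (\ref{lp2}), gives
\[
\Psi(\delta)=\min_{\alpha\ge0}\Big\{\sum_i\alpha_iR_i+\max_x\sum_{i,y}t_{ix}(y)\Big(1-\frac{\alpha_i}{\eta_{ix}(y)}\Big)^+\Big\}.
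\]
Take a minimizer $\alpha$. Choose $\theta_i$ slightly larger than $2\alpha_i$, and define $\Phi_i$ by (\ref{Phi}) with the threshold $\theta_i$. Every strong output has $1-\alpha_i/\eta_{ix}(y)\ge1/2$, so we can arrange that
\begin{equation}\label{dual}
\sum_i\theta_iR_i+\max_x\sum_i\Phi_i(x)<2\delta.
\end{equation}

Use (\ref{fano}) with $O=X_{S_\tau}$, the same sample for all relays. It costs $I(X;O)\le\tau n\ln q\le\delta n$. Apply Lemma \ref{relay} to each relay, with $H(V_i)\le n(R_i+\epsilon)$. Letting $n\to\infty$ and then $\epsilon\to0$, we get
\[
C\le\delta+K_1\Big[L\sum_i\theta_iR_i+(1+\ln(2q))\max_x\sum_i\Phi_i(x)+\delta\Big]\le3K_1L\delta,
\]
where we used (\ref{dual}) and $1+\ln(2q)\le L$. Letting $\delta\downarrow\Gamma$ completes the proof of Theorem \ref{main}, with $K=72K_1$.

\section{Remarks}\label{sec:rem}
\begin{enumerate}
\item For binary inputs, the worst-case ratio of the cut-set bound to the capacity is $\Theta(\sqrt N)$. The cut-set bound is
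\[
C_{\rm cut}=\max_{p(x)}\ \min_{A\subseteq\{1,\dots,N\}}\Big[I(X;Y_A)+\sum_{i\notin A}R_i\Big],
\]
where $X$ is again a single letter. Let $m_i=\min\{T_i,R_i\}$ and $m=\min\{1,\sum_im_i\}$. Since $I(X;Y_A)\le\sum_{i\in A}T_i$, we have $C_{\rm cut}\le m$. Suppose $m>0$, and take $\delta=m/\sqrt N$. The $i$th term of the sum in (\ref{binary}) is at least $m_i\min\{1,m_i/\delta\}$. If some $m_i\ge\delta$, the sum is at least $\delta$. If not, it is at least $\sum_im_i^2/\delta\ge m^2/(N\delta)=\delta$. So every binary-input diamond channel of our class satisfies
\[
C_{\rm cut}\le8640\sqrt N\,C.
\]

For the other direction, take $N\ge4$ binary symmetric channels with $P_i=R_i=1/N$. Theorem \ref{bsc} gives $C=\Theta(1/\sqrt N)$. With a uniform input, a cut with $|A|\ge N/2$ has value at least $1/12$ by Lemma \ref{basic}, and every other cut has value at least $1/2$. Thus $C_{\rm cut}\ge1/12$.

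\item In the same example, the combination of DAF and CAF \cite[Theorem 7]{CE}, \cite{KU} achieves only $O(1/N)$. In its $N$-relay form, the relays decode a common layer $U$, and relay $i$ compresses $Y_i$ to $Z_i$ given $U$. The rate satisfies
\[
R\le I(U;Y_1)+I(X;Z_1,\dots,Z_N|U),\qquad R_i\ge I(Z_i;Y_i|U,X),
\]
for some distribution $p(u,x)\prod_iW_i(y_i|x)p(z_i|u,y_i)$. Time sharing can be included in $U$.

Fix $u$ and $i$. Let $\bar p,\Lambda,T$ refer to the two distributions $p(\cdot|u,y_i)$, $y_i\in\{0,1\}$. Given $X$, the variable $Z_i$ has distribution $\bar p\,(1\pm\Lambda/\sqrt N)$, so $I(X;Z_i|U=u)\le T/N$. Given $X$, the distribution of $Y_i$ is a mixture that puts weight at least $1/2$ on the uniform distribution. Concavity and Lemma \ref{basic} then give $I(Z_i;Y_i|X,U=u)\ge T/4$. Hence $I(X;Z_i|U)\le4R_i/N$, and
\[
R\le\frac1N+\sum_i\frac{4R_i}N=\frac5N.
\]
In this one channel, therefore, the single-letter DAF and CAF rate is $O(1/N)$, the capacity is $\Theta(1/\sqrt N)$, and the cut-set bound is $\Theta(1)$.

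What the single-letter scheme lacks is repetition, which lets a relay pool many weak observations before it spends link rate on them. The relays of Section \ref{sec:ach} use only the block length $k$ and the states, and they decode nothing. By Theorem \ref{main}, all further knowledge of the codebook is worth at most a polylogarithmic factor.

\item Both terms in (\ref{eff}) matter. Suppose that each of $N$ identical relays sees the output of a binary symmetric channel with probability $\kappa$, and an erasure otherwise. Let the crossover probability be $p$, let $\beta=(1-2p)^2$, and let each link have rate $R_0$. The linear program gives
\[
\Gamma=\min\Big\{1,\ N\kappa\beta,\ NR_0,\ \max\big\{N\beta R_0,\ \sqrt{N\kappa\beta R_0}\big\}\Big\}.
\]
In general, $\Gamma\ge\max_{i,x}\min\{T_{ix},R_i\}$, and $\Gamma=0$ if this maximum is zero. For rational data, solving the program at $\delta=1,\frac12,\frac14,\dots$ therefore finds $\Gamma$ to within a factor of two in polynomial time.

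\item The model with many relays is that of Sanderovich, Shamai, Steinberg and Kramer \cite{SSSK}. For relays that know the codebook, they gave an achievable rate and found the capacity of deterministic channels. For oblivious relays with independent noises, the capacity was found in \cite{AZCS}. For two unrestricted relays, upper bounds below the cut-set bound appear in \cite{WOPS} and \cite{GLL}, the latter building on \cite{EGN}.

The closest approximation results concern the Gaussian diamond network with a multiple access second stage. There, Niesen and Diggavi \cite{ND} obtained a factor of $14$ in the symmetric case and $O(\log^4N)$ in general, using the cut-set bound as the converse. Remark 1 shows that the cut-set bound cannot give such a result for discrete channels. For discrete channels, the only earlier guarantee we know that is uniform over the channels and link rates is the factor $N$ obtained by using the best single relay.

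\item Several tools come from earlier work. Quantizing likelihood ratios on a geometric scale is used in \cite{BNOP,PJL}. Repetition plays a role similar to that of bursty transmission in \cite{Schein,ND}. Reverse hypercontractivity was brought to relay converses in \cite{LO}. The less noisy order is from \cite{KM}, and its use with erasure channels follows \cite{PW}. Revealing a sparse random sample to reduce dependence is the idea of \cite{Montanari}.

Lemma \ref{sampling} is an analogue, for relative entropy, of restricted isometry estimates for randomly sampled matrices \cite{RV,HR}. The descent in its proof is the multiplicative weights argument of \cite{HRo}; see also \cite{BIK} for entropic descent in restricted isometry. To our knowledge, Lemmas \ref{transfer} and \ref{split} and the linear program are new.

\item Our results are approximations, and the exact capacity remains open. The constants are large and have not been optimized, so the theorems describe growth with $N$ and do not improve the known bounds for two relays. Some dependence on $q$ is necessary in Theorem \ref{main}, since $\Gamma\le1$ while a single noiseless relay can carry $\ln q$. We have not shown that the powers of the logarithms are the best possible.
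\end{enumerate}

\end{document}
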